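\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sig}{sig}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\title[Minimal Salem numbers]{Minimal Salem numbers on supersingular K3 surfaces
via a determinant inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_d$ be the least Salem number of degree $d$. Brandhorst and
Gonz\'alez-Alonso showed, with the help of a computer, that $\log\lambda_d$ is the
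entropy of an automorphism of a supersingular K3 surface in characteristic $5$
exactly for the even $d\le 22$ other than $18$. We give a proof that can be checked
by hand. One inequality for the determinant of the Salem lattice replaces all the
integer programming, and no unit groups or class numbers are needed. The same
inequality realizes $\lambda_{12}$ on a complex projective K3 surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic integer $\lambda>1$ is a \emph{Salem number} if its conjugates are
$\lambda$, $\lambda^{-1}$ and possibly some numbers of modulus one. Its degree is
even, and we write $\lambda_d$ for the least Salem number of degree $d$.

Let $F$ be an automorphism of a smooth projective surface $X$ over an algebraically
closed field. The spectral radius of $F^*$ on the N\'eron--Severi lattice $\NS(X)$
is an eigenvalue, equal to $1$ or to a Salem number. Its logarithm is the
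\emph{entropy} of $F$. McMullen \cite{McM16} decided for every $d\ne12$ whether
$\log\lambda_d$ occurs on a complex projective K3 surface. Brandhorst and
Gonz\'alez-Alonso \cite{BG} carried his method over to \emph{supersingular} K3
surfaces, those of Picard number $22$, and obtained the following result.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an algebraically closed field of characteristic $5$. Some
supersingular K3 surface over $\kappa$ has an automorphism of entropy
$\log\lambda_d$ if and only if $d\in\{2,4,6,8,10,12,14,16,20,22\}$.
\end{theorem}

They also completed McMullen's list.

\begin{theorem}\label{thm:complex}
Some complex projective K3 surface has an automorphism of entropy
$\log\lambda_{12}$.
\end{theorem}

The aim of this article is to give simpler proofs of both theorems. The Torelli
theorems reduce them to questions about an isometry $f$ of a hyperbolic lattice.
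The hard condition is that $f$ be \emph{positive}, meaning that it preserves a
chamber cut out by the roots. In \cite{BG} the lattices are built from units in
number fields of degree up to $11$, positivity is decided by linear and quadratic
integer programming, and $\lambda_{18}$ is excluded by a machine enumeration. For
$d=10$ there is a second computer-aided proof, by explicit equations \cite{BE}.

Our argument differs in three places.
\begin{enumerate}
\item Positivity follows from an inequality between the determinant of the Salem
lattice and the discriminant of the Salem polynomial (Theorem~\ref{thm:positive}).
\item That inequality does not involve a Gram matrix, so it is enough to know that
the Salem lattice exists. Existence comes down to a congruence modulo $8$
(Proposition~\ref{prop:exist}).
\item An automorphism of entropy $\log\lambda_{18}$ would have a unimodular Salem
lattice of signature $(1,17)$, and a chamber of this lattice has only finitely many
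symmetries (Proposition~\ref{prop:18}).
\end{enumerate}
The longest calculations that remain are the factorizations modulo $5$ in
Table~\ref{tab:mod5} and one determinant of size $6$.

The closest precedent for (1) is a criterion of Brandhorst \cite[\S4]{Br}: an
isometry of a hyperbolic lattice $S$ whose characteristic polynomial is a Salem
polynomial $s$ is positive if $|\det S|>4|\disc s|$. The Vandermonde argument of
Lemma~\ref{lem:amgm} comes from his proof. His criterion is too weak for our
lattices. We retain a factor $m^{-2m}$, where $2m=\deg s$, which is of the kind
discarded in the last step of that proof, and we extend the estimate to glued
lattices. The framework of twisting and gluing is McMullen's \cite{McM11,McM16},
and the use of class field theory in (2) follows Gross and McMullen \cite{GM}. For
$d=6,8,14,16,20,22$ and in the complex case we twist by primes already chosen in
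\cite{BG}. For $d=4,10,12$ in characteristic $5$ we use different lattices.

\subsection*{Notation}
The \emph{trace polynomial} of a reciprocal polynomial $s$ of degree $2m$ is the
polynomial $r$ with $s(x)=x^mr(x+x^{-1})$. One has
\begin{equation}\label{eq:disc}
|\disc s|=|s(1)s(-1)|\,(\disc r)^2,\qquad |s(\pm1)|=|r(\pm2)|.
\end{equation}
We write $s_d$ for the minimal polynomial of $\lambda_d$, $r_d$ for its trace
polynomial, and $\Phi_n$ for the $n$-th cyclotomic polynomial.

\section{Lattices and gluing}

Let $L$ be a nondegenerate even lattice of signature $(n_+,n_-)$, and put
$\sig L=n_+-n_-$. We call $L$ \emph{hyperbolic} if $n_+=1$. The root lattices
$A_n$ and $E_n$ are taken negative definite. The discriminant group
$A_L=L^\vee/L$ has order $|\det L|$ and carries the quadratic form
$Q(x)=x^2/2\bmod\ZZ$. The Gauss sum
\[
\gamma(A)=|A|^{-1/2}\sum_{x\in A}e^{2\pi iQ(x)}
\]
of a finite quadratic form is multiplicative in orthogonal sums. Milgram's formula
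\cite[Appendix 4]{MH} states that
\begin{equation}\label{eq:milgram}
\gamma(A_L)=e^{2\pi i\sig(L)/8}.
\end{equation}
In particular no even unimodular lattice is definite of rank $4$.

Even overlattices of $L$ correspond to totally isotropic subgroups of $A_L$
\cite[\S1.4--1.5]{Ni}. Let $(L,f)$ and $(L',f')$ be even lattices with isometries,
and let $A_L=H\oplus A$ and $A_{L'}=H'\oplus A'$ be invariant orthogonal
decompositions. Suppose an equivariant isomorphism $H\to H'$ reverses the sign of
$Q$. Its graph defines an even overlattice of $L\oplus L'$ of index $|H|$, with
discriminant group $A\oplus A'$, in which $L$ and $L'$ are primitive and to which
$f\oplus f'$ extends. We say that $L$ and $L'$ are \emph{glued along} $H$.

Only two kinds of groups $H$ will be used in our constructions. Let $p$ be an odd
prime and let $g\in\FF_p[y]$ be monic and irreducible, with $g(2)g(-2)\ne0$. Put
\[
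E=\FF_p[y]/(g),\qquad B(p,g)=E[x]/(x^2-yx+1).
\]
We regard $B(p,g)$ as a group with the automorphism given by multiplication by
$x$. The norm of $y^2-4\in E$ is $g(2)g(-2)$. If this is a nonsquare modulo $p$,
then $B(p,g)$ is a field generated by $x$, and we call $(p,g)$ \emph{inert}. In
that case $x$ has irreducible characteristic polynomial over $\FF_p$. Otherwise
$B(p,g)\cong E\times E$ and we call $(p,g)$ \emph{split}. The uniqueness in the
next lemma is known; compare \cite[Theorem 3.1]{McM11}.

\begin{lemma}\label{lem:B}
All nondegenerate $x$-invariant quadratic forms on $B=B(p,g)$ are equivariantly
isometric. Their Gauss sum is $-1$ if $(p,g)$ is inert and $1$ if it is split. In
particular, two lattices with isometries whose discriminant groups both have
$p$-part $B$ can be glued along $B$.
\end{lemma}

\begin{proof}
Let $u\mapsto\bar u$ be the involution $x\mapsto x^{-1}$ of $B$. An invariant
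bilinear form satisfies $b(u,v)=b(u\bar v,1)$. As the trace form is nondegenerate,
the quadratic forms in question are
$Q(u)=\frac1p\Tr_{E/\FF_p}(au\bar u)$ with $a\in E^\times$. The norm
$B^\times\to E^\times$ is onto, so rescaling $u$ makes $a=1$.

Let $n=|E|$. In the inert case the norm takes the value $0$ once and every other
value $n+1$ times, so $\gamma=(1-(n+1))/n=-1$. In the split case these
multiplicities are $2n-1$ and $n-1$, so $\gamma=1$.
\end{proof}

\begin{lemma}\label{lem:q}
Let $q$ be an odd prime and let $L,L'$ be even lattices with isometries. Suppose
each discriminant group is the orthogonal sum of $\ZZ/q$, on which the isometry is
$-1$, and of some groups $B(p,g)$. Let $t$ be the total number of inert summands.
If $\sig L+\sig L'\equiv4t\pmod 8$, then $L$ and $L'$ can be glued along $\ZZ/q$.
\end{lemma}

\begin{proof}
By \eqref{eq:milgram} and Lemma~\ref{lem:B}, the two forms $Q,Q'$ on $\ZZ/q$
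satisfy $\gamma(Q)\gamma(Q')=1$, that is, $\gamma(Q')=\gamma(-Q)$. There are two
classes of nondegenerate forms on $\ZZ/q$, and their Gauss sums differ by a sign.
Hence $Q'\cong-Q$. Every isomorphism commutes with $-1$.
\end{proof}

We also need one definite lattice whose dual has no very short vectors.

\begin{lemma}\label{lem:M}
There is an even negative definite lattice $M$ of rank $10$ and determinant $7$
with $|w^2|\ge4/7$ for all nonzero $w\in M^\vee$.
\end{lemma}

\begin{proof}
The vectors of $\ZZ^{16}\cup(\ZZ+\frac12)^{16}$ with even coordinate sum form an
even unimodular lattice $D_{16}^+$ for the form $-\sum x_i^2$. Let $M$ be the
orthogonal complement of the standard $A_6$ in the first seven coordinates. Then
$\det M=7$, and $M^\vee$ is the projection of $D_{16}^+$. The projection $w$ of
$x$ has
\[
|w^2|=\tfrac17(x_1+\dots+x_7)^2+x_8^2+\dots+x_{16}^2 .
\]
If $0<|w^2|<1$, then $x$ is integral and $x_8=\dots=x_{16}=0$. So
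$x_1+\dots+x_7$ is even and nonzero.
\end{proof}

\section{The crystalline Torelli theorem}

Let $N$ be an even hyperbolic lattice. A \emph{root} is a vector $\delta\in N$ with
$\delta^2=-2$. The reflection $x\mapsto x+\langle x,\delta\rangle\delta$ acts
trivially on $A_N$. The hyperplanes $\delta^\perp$ are locally finite in
$\{x\in N\otimes\RR:x^2>0\}$ and cut this set into open \emph{chambers}. An
isometry is \emph{positive} if it maps some chamber to itself.

Fix an algebraically closed field $\kappa$ of characteristic $p>3$. We call $N$ a
\emph{supersingular K3 lattice} if it has rank $22$ and
$A_N\cong\FF_p^{2\sigma}$ with $1\le\sigma\le10$. Let $\psi$ be the map of
$A_N\otimes\kappa$ induced by the Frobenius of $\kappa$. A subspace $P$ is
\emph{strictly characteristic} if it is totally isotropic of dimension $\sigma$,
the sum $P+\psi P$ has dimension $\sigma+1$, and the spaces $\psi^iP$, $i\ge0$,
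span $A_N\otimes\kappa$. Ogus' Torelli theorem and the surjectivity of his period
map give the following.

\begin{theorem}[Ogus \cite{Og79,Og83}]\label{thm:ogus}
If $X$ is a supersingular K3 surface over $\kappa$, then $\NS(X)$ is a
supersingular K3 lattice and $\Aut(X)$ preserves a strictly characteristic
subspace. Conversely, let $f$ be a positive isometry of a supersingular K3 lattice
$N$ that preserves a strictly characteristic subspace. Then
$(N,f)\cong(\NS(X),F^*)$ for a supersingular K3 surface $X$ over $\kappa$ and some
$F\in\Aut(X)$.
\end{theorem}

Both parts of the next lemma were observed in \cite[\S7]{BG}. We include proofs.

\begin{lemma}\label{lem:period}
Let $f$ be an isometry of a supersingular K3 lattice $N$.
\begin{enumerate}
\item If the characteristic polynomial of $f$ on $A_N$ is irreducible, then $f$
preserves a strictly characteristic subspace.
\item If $f$ preserves a strictly characteristic subspace, then its eigenvalues on
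$A_N$ are all conjugate over $\FF_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e\in A_N\otimes\kappa$ be an eigenvector with eigenvalue $\alpha$. The
vectors $e_i=\psi^ie$, $0\le i<2\sigma$, have the distinct eigenvalues
$\alpha^{p^i}$ and so form a basis. Since $\alpha^{-1}\neq\alpha$ is also an
eigenvalue, $\alpha\mapsto\alpha^{-1}$ defines the involution of
$\FF_{p^{2\sigma}}$. Thus $e_i\perp e_j$ unless $|i-j|=\sigma$, and the span of
$e_0,\dots,e_{\sigma-1}$ is as required.

(2) Let $f$ preserve $P$ and act on the line $(P+\psi P)/P$ by $\alpha$. Write
$A_N=A'\oplus A''$, where $A'$ is the primary component for the minimal polynomial
of $\alpha$ and $A''$ is the sum of the others. Accordingly $P=P'\oplus P''$. As
$\alpha$ is not an eigenvalue on $A''$, we have $\psi P''=P''$. The spanning
condition forces $P''=A''\otimes\kappa$. The isotropic space $P$ therefore lies in
the $\psi$-stable space $(A'')^\perp\otimes\kappa$. By the spanning condition
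again, $A''=0$.
\end{proof}

\section{Positivity}

For a Salem or cyclotomic polynomial $s$ of degree $2m$ put
\[
\beta(s)=\frac{|\disc s|^{1/2}}{m^m}.
\]
Let $\xi_1^{\pm1},\dots,\xi_m^{\pm1}$ be its roots. A real quadratic space with an
isometry $f$ of characteristic polynomial $s$ is the orthogonal sum of the planes
\[
V_i=\ker(f+f^{-1}-\xi_i-\xi_i^{-1}).
\]
We write $u_i$ for the component of $u$ in $V_i$. In the Salem case we take
$\xi_1=\lambda$. The plane $V_1$ is then spanned by two isotropic eigenvectors and
has signature $(1,1)$.

\begin{lemma}[cf.\ {\cite[\S4]{Br}}]\label{lem:amgm}
Let $L$ be a lattice, whose form may take rational values, with an isometry $f$ of
characteristic polynomial $s$. If $0\ne u\in L$ and $u_i^2\le0$ for all $i$, then
\[
|\det L|^{1/2}\le\beta(s)\,\bigl(|u^2|/2\bigr)^m .
\]
\end{lemma}

\begin{proof}
Since $s$ is irreducible, $u,fu,\dots,f^{2m-1}u$ span a sublattice of finite index.
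With $c_i=-u_i^2/2\ge0$, its Gram matrix is
\[
\langle f^ju,f^ku\rangle=-\sum_{i=1}^m c_i\,(\xi_i^{j-k}+\xi_i^{k-j}).
\]
This is the product of two Vandermonde matrices in the roots of $s$ and a diagonal
matrix in which each $-c_i$ occurs twice. Hence
$|\det L|\le|\disc s|\prod c_i^2$. Finally $\sum c_i=|u^2|/2$, so
$\prod c_i\le(|u^2|/2m)^m$ by the inequality of arithmetic and geometric means.
\end{proof}

\begin{theorem}[Determinant criterion]\label{thm:positive}
Let $f$ be an isometry of an even hyperbolic lattice $N$. Let $S\oplus C\subseteq N$
have finite index $n$, where $S$ and $C$ are primitive and $f$-invariant, $C$ is
negative definite, and the characteristic polynomial $s$ of $f|S$ is the minimal
polynomial of a Salem number $\lambda$ of degree $2m$. Choose $\mu\in[0,2]$ such
that $|w^2|\ge\mu$ whenever $w\notin C$ is the projection to $C\otimes\QQ$ of a
vector of $N$. If
\begin{equation}\label{eq:crit}
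|\det S|^{1/2}>\beta(s)\cdot\max\bigl\{1,\ n(1-\mu/2)^m\bigr\},
\end{equation}
then $N$ has a positive isometry of spectral radius $\lambda$ that agrees with $f$
on $A_N$.
\end{theorem}

\begin{proof}
The orthogonal complement of $V_1$ in $N\otimes\RR$ is negative definite. We first
show that no root projects to a vector of negative square in $V_1$. Suppose
$\delta=u+w$ does, with $u\in S\otimes\QQ$ and $w\in C\otimes\QQ$. Then $u\ne0$,
all $u_i^2\le0$, and $|u^2|=2-|w^2|$. If $w\in C$, then $u\in S$, and
Lemma~\ref{lem:amgm} gives $|\det S|^{1/2}\le\beta(s)$. If $w\notin C$, we apply
the lemma to the projection of $N$ to $S\otimes\QQ$, which contains $S$ with index
$n$. This gives $|\det S|^{1/2}/n\le\beta(s)(1-\mu/2)^m$. Both conclusions
contradict \eqref{eq:crit}.

Let $\Gamma$ be one of the two components of $\{x\in V_1:x^2>0\}$. It is preserved
by $f$, because $\lambda>0$. A nonzero vector of $V_1$ orthogonal to a point of
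$\Gamma$ has negative square. Hence every root either has constant nonzero sign on
$\Gamma$ or belongs to the finite root system $R$ of roots orthogonal to $V_1$.

Choose a chamber $D$ whose closure meets $\Gamma$. The chambers $D$ and $fD$ define
two positive systems in $R$. Some element $\rho$ of the Weyl group of $R$ carries
the second to the first, so the roots in $R$ have the same signs on $D$ and on
$\rho fD$. Since $\rho$ fixes $V_1$ pointwise, the closure of $\rho fD$ also meets
$\Gamma$. Thus both chambers lie in the same half of the cone $x^2>0$, and the
roots outside $R$ have the same signs on them as well. It follows that
$\rho fD=D$.

The isometry $\rho f$ equals $f$ on $V_1$ and preserves the definite space
$V_1^\perp$, so its spectral radius is $\lambda$. Finally, $\rho$ acts trivially on
$A_N$.
\end{proof}

The correction by a Weyl group element is a familiar device; see \cite{McM11}. In
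most degrees a rough bound for $\beta$ is enough.

\begin{lemma}\label{lem:hadamard}
Let $s$ be the minimal polynomial of a Salem number $\lambda\le b$ of degree
$d=2m$. Then
\[
\beta(s)<\frac{2^m\,b^d}{d\,(b-b^{-1})}.
\]
\end{lemma}

\begin{proof}
Apply Hadamard's inequality to the Vandermonde matrix with rows
$(1,\xi,\dots,\xi^{d-1})$, where $s(\xi)=0$. The $d-2$ rows with $|\xi|=1$ have
length $\sqrt d$. The lengths of the other two have product
$\lambda^{d-1}+\lambda^{d-3}+\dots+\lambda^{1-d}$. This increases with $\lambda>1$
and is therefore less than $b^d/(b-b^{-1})$.
\end{proof}

\section{Lattices from number fields}

Let $s$ be a Salem or cyclotomic polynomial of degree at least $4$, with trace
polynomial $r$. Assume that $|s(1)|=1$ and that $q=|s(-1)|$ is $1$ or an odd prime.

\begin{proposition}\label{prop:exist}
Let $p_1,\dots,p_l$ be distinct odd primes not dividing $q$, and let $g_j$ be a
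monic irreducible factor of $r$ modulo $p_j$ of multiplicity one. Let $t$ be the
number of inert pairs $(p_j,g_j)$. Choose a sign $\varepsilon_i$ for each root of
$r$ in $(-2,2)$. If $q=1$, assume that
\begin{equation}\label{eq:parity}
2\textstyle\sum_i\varepsilon_i\equiv4t\pmod 8 .
\end{equation}
Then there is an even lattice $L$ with an isometry of characteristic polynomial $s$
such that $\sig L=2\sum\varepsilon_i$ and, equivariantly,
\[
A_L\cong\ZZ/q\ \oplus\ \bigoplus_jB(p_j,g_j),
\]
where the isometry acts on $\ZZ/q$ by $-1$.
\end{proposition}

\begin{proof}
Let $K=\QQ(\xi)$ with $s(\xi)=0$, and let $k=\QQ(\tau)$ with $\tau=\xi+\xi^{-1}$.
The discriminant $\tau^2-4$ of $\OO_k[\xi]$ over $\OO_k$ has squarefree norm
$\pm q$. Hence $\OO_K=\OO_k[\xi]$, and the different of $K/k$ is
$\mathfrak Q=(\xi-\xi^{-1})=(\xi+1)$, of norm $q$. Since $g_j$ has multiplicity
one, Hensel's lemma shows that $\mathfrak p_j=(p_j,g_j(\tau))$ is a prime of
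$\OO_k$ with residue field $\FF_{p_j}[y]/(g_j)$. Thus
$\OO_K/\mathfrak p_j\OO_K=B(p_j,g_j)$. Put $\mathfrak a=\prod\mathfrak p_j$, and
let $\mathfrak d$ be the different of $k/\QQ$.

The roots of $r$ in $(-2,2)$ correspond to the real places $v_i$ of $k$ that become
complex in $K$. Choose an id\`ele $z$ of $k$ with ideal
$\mathfrak a\mathfrak d^{-1}$ and with sign $\varepsilon_i$ at $v_i$. By class
field theory \cite[Chapters V and VI]{Ne}, the group $k^\times\Nm(J_K)$ has index
two in the id\`ele group $J_k$, and an id\`ele supported at one place belongs to it
only if it is a local norm. So we can move $z$ into this group, if it is not there
already, in the following way. If $q>1$, multiply $z$ by a unit at the ramified
prime that is not a local norm. If $q=1$, reverse the sign of $z$ at one $v_i$.

We obtain $\alpha\in k^\times$ and a fractional ideal $I$ of $K$ with
\[
\alpha\Nm_{K/k}(I)=\mathfrak a\mathfrak d^{-1}.
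\]
The sign of $\alpha$ at $v_i$ is $\varepsilon_i$, with possibly one exception when
$q=1$. Let $L=I$, with the form
$\langle u,v\rangle=\Tr_{K/\QQ}(\alpha u\bar v)$ and the isometry $u\mapsto\xi u$.
It is even, because $u^2=2\Tr_{k/\QQ}(\alpha u\bar u)$ and
$\alpha u\bar u\in\mathfrak d^{-1}$. Its dual is
\[
L^\vee=(\alpha\bar I\mathfrak d\mathfrak Q)^{-1}=(\mathfrak a\mathfrak Q)^{-1}I,
\]
so $A_L\cong\OO_K/\mathfrak a\mathfrak Q$ has the stated form.

The plane belonging to $v_i$ is definite, with the sign of $\alpha$ at $v_i$. In
the Salem case the one remaining plane has signature $(1,1)$. If a sign had been
reversed, we would have $q=1$ and $\sig L\equiv4t+4\pmod8$ by \eqref{eq:parity}.
This is impossible, since $\gamma(A_L)=(-1)^t$ by Lemma~\ref{lem:B}.
\end{proof}

If all signs are negative, $L$ is negative definite in the cyclotomic case and
hyperbolic in the Salem case. In the latter case \eqref{eq:parity} reads
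$2-\deg s\equiv4t\pmod8$.

\section{Minimal Salem numbers in characteristic five}

We now prove Theorem~\ref{thm:main}. As $\NS(X)$ has rank $22$, only even
$d\le22$ can occur. Table~\ref{tab:salem} records the well-known minimal Salem
numbers of these degrees (see \cite{McM16}). In every case $r_d(2)=-1$, and we put
$q=|r_d(-2)|$.

\begin{table}[ht]
\footnotesize
\begin{tabular}{rlrl}
\toprule
$d$&$\lambda_d$&$q$&$r_d(y)$\\
\midrule
2&2.618&5&$y-3$\\
4&1.722&3&$y^2-y-3$\\
6&1.401&1&$y^3-4y-1$\\
8&1.281&3&$y^4-4y^2-y+1$\\
10&1.176&1&$y^5+y^4-5y^3-5y^2+4y+3$\\
12&1.241&7&$y^6-y^5-5y^4+4y^3+5y^2-2y-1$\\
14&1.200&1&$y^7-7y^5-y^4+13y^3+4y^2-4y-1$\\
16&1.236&3&$y^8-y^7-8y^6+7y^5+20y^4-14y^3-16y^2+7y+1$\\
18&1.188&1&$y(y^2-1)(y^2-4)(y^4-y^3-3y^2+2y+1)-1$\\
20&1.233&11&$y^{10}-y^9-10y^8+9y^7+35y^6-28y^5-49y^4+35y^3+21y^2-15y+1$\\
22&1.236&1&$y^{11}-12y^9-y^8+53y^7+8y^6-104y^5-19y^4+86y^3+12y^2-24y-1$\\
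\bottomrule
\end{tabular}
\medskip
\caption{Minimal Salem numbers (rounded) and their trace polynomials.}
\label{tab:salem}
\end{table}

Table~\ref{tab:mod5} gives a factor $g_d$ of $r_d$ modulo $5$. Each $g_d$ is
irreducible: Euclid's algorithm shows that it is prime to $y^{5^j}-y$ for
$1\le j\le\frac12\deg g_d$, and only $j\le3$ occurs. It does not divide its
cofactor, and the last column shows that $(5,g_d)$ is inert.

\begin{table}[ht]
\footnotesize
\begin{tabular}{rllc}
\toprule
$d$&$g_d$&$r_d/g_d$&$g_d(2)g_d(-2)$\\
\midrule
4&$y^2-y+2$&$1$&2\\
8&$y^4+y^2-y+1$&$1$&2\\
10&$y^2-2y-1$&$y^3-2y^2+2y+2$&3\\
12&$y^2+y+2$&$y^4-2y^3-2y+2$&2\\
14&$y^6+y^5-y^4-2y^3+y^2+1$&$y-1$&3\\
16&$y^5-y^3+2y^2-1$&$y^3-y^2-2y-1$&3\\
20&$y^7-y^6+2y^5-y^4+2y^3-y^2-2y+2$&$y^3-2y-2$&3\\
22&$y^7+y^5+y^4-2y^3-2y^2-y-2$&$y^4+2y^2-2y-2$&2\\
\bottomrule
\end{tabular}
\medskip
\caption{Factorizations over $\FF_5$.}
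\label{tab:mod5}
\end{table}

Say that $\lambda_d$ is \emph{realized} if $\log\lambda_d$ is the entropy of an
automorphism of a supersingular K3 surface over $\kappa$. In the next three
propositions we glue a Salem lattice $S$ to a negative definite lattice $C$ of rank
$22-d$. The result is an even hyperbolic lattice $N$ with $A_N=B(5,g)$, where
$(5,g)$ is inert and $\deg g\le7$. By Theorem~\ref{thm:positive},
Lemma~\ref{lem:period}(1) and Theorem~\ref{thm:ogus}, the number $\lambda_d$ is
then realized as soon as \eqref{eq:crit} holds.

\begin{proposition}\label{prop:uniform}
The number $\lambda_d$ is realized for $d=22,20,16,14,12,8,4$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:exist} gives a hyperbolic lattice $S$ with an isometry of
characteristic polynomial $s_d$ and $A_S=\ZZ/q\oplus B(5,g_d)$. Indeed $q=1$ only
for $d=14,22$, and then $2-d\equiv4\pmod8$. With $\sigma=\deg g_d$ we have
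$|\det S|^{1/2}=5^\sigma\sqrt q$. Let $C$ be the following lattice of rank $22-d$
and determinant $q$, equipped with the isometry $-1$.
\[
\begin{array}{rrlrr}
\toprule
d&q&C&\text{bound for }\beta(s_d)&5^\sigma\\
\midrule
22&1&0&30000&78125\\
20&11&-\left(\begin{smallmatrix}2&1\\1&6\end{smallmatrix}\right)&10000&78125\\
16&3&E_6&1300&3125\\
14&1&E_8&470&15625\\
12&7&M&13\sqrt7&25\\
8&3&E_6\oplus E_8&35&625\\
4&3&A_2\oplus E_8\oplus E_8&8&25\\
\bottomrule
\end{array}
\]
If $q=1$, put $N=S\oplus C$. Otherwise glue along $\ZZ/q$, which is possible by
Lemma~\ref{lem:q} because $\sig S+\sig C=-20$. In both cases $A_N=B(5,g_d)$ and the
index is $n=q$.

For $d\ne12$ the bound for $\beta(s_d)$ is Lemma~\ref{lem:hadamard}, with $b=5/4$
for $d\ge14$, $b=4/3$ for $d=8$ and $b=7/4$ for $d=4$. In these rows
$5^\sigma>\sqrt q\,\beta(s_d)$, which is \eqref{eq:crit} with $\mu=0$.

For $d=12$ we compute the discriminant. The trace form of $\ZZ[y]/(r_{12})$, in the
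basis consisting of $1$ and $x^j+x^{-j}$ for $1\le j\le5$, gives
\[
\disc r_{12}=\det\begin{pmatrix}
6&1&-1&1&3&1\\
1&11&2&2&2&8\\
-1&2&15&2&4&9\\
1&2&2&17&9&2\\
3&2&4&9&15&11\\
1&8&9&2&11&21
\end{pmatrix}=592661<13\cdot6^6 .
\]
By \eqref{eq:disc},
\begin{equation}\label{eq:beta12}
\beta(s_{12})<13\sqrt7 .
\end{equation}
Lemma~\ref{lem:M} allows $\mu=4/7$, and then $n(1-\mu/2)^6=5^6/7^5<1$. Since
$|\det S|^{1/2}=25\sqrt7$, the inequality \eqref{eq:crit} holds.
\end{proof}

For $d=10$ the congruence \eqref{eq:parity} calls for a second inert prime. We take
it above $3$, as McMullen did for a non-projective surface in \cite{McM11}.

\begin{proposition}
Lehmer's number $\lambda_{10}$ is realized.
\end{proposition}

\begin{proof}
Modulo $3$ the polynomial $y$ is a simple factor of $r_{10}$, and $(3,y)$ is inert.
Proposition~\ref{prop:exist} with $t=2$ gives a hyperbolic lattice $S$ for $s_{10}$
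with $A_S=B(3,y)\oplus B(5,g_{10})$. Let $C=E_6\oplus E_6$ with the isometry
$(u,v)\mapsto(v,-u)$. Then $A_C=\FF_3[x]/(x^2+1)=B(3,y)$, and we glue along this
group, so that $n=9$.

Nonzero vectors of $E_6^\vee$ have $|w^2|\ge4/3$. We may thus take $\mu=4/3$, and
$n(1-\mu/2)^5=1/27$. Lemma~\ref{lem:hadamard} with $b=6/5$ gives
$\beta(s_{10})<55$, while $|\det S|^{1/2}=75$.
\end{proof}

\begin{proposition}
The number $\lambda_6$ is realized.
\end{proposition}

\begin{proof}
The trace polynomial of $\Phi_{14}$ is $g=y^3-y^2-2y+1$. Since $5$ is a primitive
root modulo $14$, the polynomial $\Phi_{14}$ is irreducible modulo $5$, so $(5,g)$
is inert. Modulo $13$, both $r_6$ and $g$ have the simple factor $y-5$. The pair
$(13,y-5)$ is inert because $21$ is not a square modulo $13$.
Proposition~\ref{prop:exist} gives a hyperbolic lattice $S$ for $s_6$ and a
negative definite lattice $T$ for $\Phi_{14}$ with
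\[
A_S=B(13,y-5),\qquad A_T=\ZZ/7\oplus B(13,y-5)\oplus B(5,g).
\]
As $\sig T+\sig M=-16$, Lemma~\ref{lem:q} lets us glue $T$ to $(M,-1)$ along
$\ZZ/7$. Call the result $C$, and glue $S$ to $C$ along $B(13,y-5)$. We obtain $N$
with $A_N=B(5,g)$ and $n=13^2$.

Let $w\notin C$ be the projection of a vector of $N$. Its class in $A_C$ has order
$13$, so its component $v\in T\otimes\QQ$ is nonzero. The projection of $N$ to
$T\otimes\QQ$ contains $T$ with index $7\cdot13^2$ and thus has determinant
$5^6/(7\cdot13^2)$. Since $|\disc\Phi_{14}|=7^5$, Lemma~\ref{lem:amgm} gives
\[
\bigl(|v^2|/2\bigr)^3\ge\frac{3^3\cdot5^3}{13\cdot7^3}>\Bigl(\frac56\Bigr)^3 .
\]
So we may take $\mu=5/3$, and $n(1-\mu/2)^3=169/216<1$. Finally
$\disc r_6=229$, and $\beta(s_6)=229/27<13=|\det S|^{1/2}$.
\end{proof}

In degree $2$ we use the usual Kummer example, as in \cite{BG}.

\begin{proposition}
The number $\lambda_2$ is realized.
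\end{proposition}

\begin{proof}
Let $E$ be a supersingular elliptic curve over $\kappa$. Then $E\times E$ has
Picard number $6$, so its Kummer surface $X$ has Picard number $22$. The matrix
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ defines an automorphism
of $E\times E$. Its spectral radius on $H^2=\bigwedge^2H^1$ is
$\bigl(\frac{1+\sqrt5}2\bigr)^2=\lambda_2$. The induced automorphism of $X$
permutes the sixteen exceptional curves, and so has the same spectral radius.
\end{proof}

The last case uses a theorem of Vinberg \cite{Vi} (see also
\cite[Chapter 27]{CS}): a chamber of the even unimodular lattice of signature
$(1,17)$ has exactly $19$ walls, and their roots span the lattice. Consequently
every positive isometry of that lattice has finite order.

\begin{proposition}\label{prop:18}
The number $\lambda_{18}$ is not realized.
\end{proposition}

\begin{proof}
Suppose that $f=F^*$ has spectral radius $\lambda_{18}$ on $N=\NS(X)$. The lattice
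$S=\ker s_{18}(f)$ is hyperbolic of rank $18$, and $C=S^\perp$ is negative definite
of rank $4$. The characteristic polynomial $c$ of $f|C$ is a product of cyclotomic
polynomials. The group $H=N/(S\oplus C)$ embeds equivariantly in $A_S$ and in
$A_C$, so it is killed by $s_{18}(f)$ and by $c(f)$. For the $k$ with
$\deg\Phi_k\le4$, Table~\ref{tab:salem} gives the following values at
$\theta=2\cos(2\pi/k)$:
\[
\begin{array}{c|cccc}
k&1,2,3,4,6&5,10&8&12\\
\hline
r_{18}(\theta)&-1&\theta^2&2\sqrt2-1&5-2\sqrt3\\
\text{norm}&-1&1&-7&13
\end{array}
\]
Thus $s_{18}$ and $c$ have resultant $\pm1$ unless $c=\Phi_8$ or $c=\Phi_{12}$. In
these two cases $H$ is killed by $7$ or by $13$, respectively.

We first exclude these two cases. In both, the $5$-part of $A_C$ is a summand of
$A_N$. If it were nonzero, $f|A_N$ would have an eigenvalue $\zeta$ of order $8$ or
$12$, and also the eigenvalue $\zeta^{-1}$. The conjugates of $\zeta$ over $\FF_5$
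are only $\zeta$ and $\zeta^5$, so this contradicts Lemma~\ref{lem:period}(2). As
$N$ is unimodular away from $5$, we conclude that $A_C\cong H$.

If $c=\Phi_8$, then $C$ is free of rank one over the principal ideal domain
$\ZZ[x]/(x^4+1)$. Let $e$ be a generator, and put $a=e^2$ and
$b=\langle e,fe\rangle$. From $f^4e=-e$ we get $\langle e,f^2e\rangle=0$ and
$\langle e,f^3e\rangle=-b$. Hence $\det C=(a^2-2b^2)^2$ is even, whereas $|H|$ is
odd.

If $c=\Phi_{12}$, then $A_C$ is an $\FF_{13}$-vector space on which $f$ is
diagonalizable, with eigenvalues among $2^{\pm1}$ and $6^{\pm1}$. Two eigenspaces
are orthogonal unless their eigenvalues are mutually inverse. So the eigenspaces
for $2$ and $6$ span a totally isotropic subspace of half the dimension. It defines
an even unimodular definite lattice of rank $4$, which is impossible.

The resultant is therefore $\pm1$, and $N=S\oplus C$. The lattice $C$ cannot be
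unimodular, so $A_C\ne0$. As $s_{18}$ and $c$ are coprime modulo $5$,
Lemma~\ref{lem:period}(2) forces $A_S=0$. Now project the ample cone of $X$ to
$S\otimes\RR$. The image is connected and $f$-invariant. Its points have positive
square and are orthogonal to no root of $S$. Hence $f|S$ is positive. By Vinberg's
theorem it has finite order, contradicting $\lambda_{18}>1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{The number \texorpdfstring{$\lambda_{12}$}{lambda12} over the complex numbers}

We use the following consequence of the Torelli theorem and the surjectivity of the
period map \cite[Chapter VIII]{BHPV}. Let $\Lambda$ be even unimodular of signature
$(3,19)$. Let $\omega\in\Lambda\otimes\CC$ satisfy $\omega^2=0$ and
$\langle\omega,\bar\omega\rangle>0$, and suppose that $\Lambda\cap\omega^\perp$ is
hyperbolic. Then every isometry of $\Lambda$ that preserves $\CC\omega$ and is
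positive on $\Lambda\cap\omega^\perp$ is induced by an automorphism of a projective
K3 surface.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Modulo $13$, the polynomial $y-4$ is a simple factor of $r_{12}$ and of the trace
polynomial $y^2-3$ of $\Phi_{12}$. The pair $(13,y-4)$ is split, as
$12\equiv5^2$. Put $B=B(13,y-4)$. Proposition~\ref{prop:exist} gives a hyperbolic
lattice $S$ for $s_{12}$ with $A_S=\ZZ/7\oplus B$, and a lattice $T$ for
$\Phi_{12}$ of signature $(2,2)$ with $A_T=B$.

Since $\sig S+\sig A_6=-16$, Lemma~\ref{lem:q} lets us glue $S$ to $(A_6,-1)$ along
$\ZZ/7$. The result $N$ has signature $(1,17)$ and $A_N=B$. Nonzero vectors of
$A_6^\vee$ have $|w^2|\ge6/7$, and $7(4/7)^6<1$. As $|\det S|^{1/2}=13\sqrt7$, the
inequality \eqref{eq:crit} is exactly \eqref{eq:beta12}. So $N$ has a positive
isometry of spectral radius $\lambda_{12}$ that acts on $B$ by $x$.

Glue $N$ to $T$ along $B$. This yields an even unimodular lattice $\Lambda$ of
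signature $(3,19)$ with an isometry of spectral radius $\lambda_{12}$. Let $\omega$
be an eigenvector in the complexification of the positive definite invariant plane
of $T\otimes\RR$. Then $\omega^2=0$ and $\langle\omega,\bar\omega\rangle>0$. Since
$\Phi_{12}$ is irreducible, $\Lambda\cap\omega^\perp=N$, and the statement above
applies.
\end{proof}

\end{document}
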